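\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\Cz}{\mathring{C}}
\newcommand{\pd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Large Darcy waves by complex analysis]{On large traveling waves in porous media: a short proof by complex analysis}
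\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen and Stevenson on large periodic traveling surface waves for two-dimensional Darcy flow without surface tension. We absorb the forcing into a complex potential, so that the free boundary problem becomes a pointwise relation between the boundary values of two holomorphic functions. Cauchy's formula doubles the H\"older exponent of any solution. The argument principle shows that the linearization is invertible at every solution describing a fluid domain. The ordinary implicit function theorem then carries out the continuation, with no use of degree theory or commutator estimates. The conclusion is also stronger: the waves form a curve parametrized by the forcing strength, and the H\"older blow-up criterion, known before only without a bulk force, holds for all data.
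\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equations of motion in the traveling frame}

Consider a horizontally periodic layer of incompressible fluid in a porous medium. With $\T=\R/\Z$, it occupies an unknown region $\Omega\subset\T\times(0,\infty)$ between the bed $\T\times\{0\}$ and a free surface $\Sigma$. Gravity has strength $g\ge0$. A bulk force $\kappa\ff$ and a surface pressure $\kappa\phi$ translate horizontally at speed $c\ge0$; their profiles $\ff$ and $\phi$ are fixed and their strength $\kappa\ge0$ varies. For a wave moving with the forcing, the nondimensional velocity $v$ and pressure $p$ satisfy
\begin{equation}\label{darcy}
\begin{cases}
\nabla\cdot v=0\ \text{ and }\ v+\nabla p=-ge_2+\kappa\ff&\text{in }\Omega,\\
v\cdot e_2=0&\text{on }\T\times\{0\},\\
(v-ce_1)\cdot\nu=0\ \text{ and }\ p=\kappa\phi&\text{on }\Sigma,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. When $\kappa=0$, a flat layer at rest is a solution. The problem is to continue it to large waves.

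\subsection{Survey of earlier work}\label{survey}

The rigorous theory of viscous traveling surface waves began with Leoni and Tice~\cite{LT}. For Darcy flow, Nguyen and Tice~\cite{NT} constructed small waves, Nguyen~\cite{N} obtained large waves with surface tension by degree theory, and Brownfield and Nguyen~\cite{BN} found slow waves near large equilibria. Nguyen and Stevenson~\cite{NS} proved the global continuation theorem for~\eqref{darcy} that concerns us here, and theirs is the only proof we know. It splits a first order nonlocal equation into a principal part and a remainder, proves the remainder compact by Littlewood--Paley commutator estimates, inverts the principal part by energy and parametrix estimates, and applies Leray--Schauder degree. Two further bootstraps weaken the norm that blows up.

From~\cite{NS} we take the conformal setting, the ellipticity conditions, and the use of Hurwitz's theorem in Lemma~\ref{admissible}, but none of its results. Our other ideas also have precedents. Continuation for nonlinear Riemann--Hilbert problems goes back to Shnirelman~\cite{S} and Forstneri\v c~\cite{F}; see also~\cite{W,Ce}, and~\cite{HMW} for Riemann--Hilbert methods in the continuation of vortex patches. Proposition~\ref{regularity} is an elementary quantitative case of boundary regularity for holomorphic curves attached to a totally real surface~\cite{Ch}, and its doubling of the exponent is familiar from Bony's paralinearization~\cite{B}. Proposition~\ref{nondegenerate} uses a good unknown in the sense of Alinhac~\cite{A}, and a count of zeros like that behind automatic transversality~\cite{HLS}. The optional Section~\ref{refinement} uses the standard isoperimetric argument for energy decay~\cite[Chapter~4]{MS}. What we contribute is the reduction of~\eqref{darcy} to a form in which these ideas apply, and direct proofs in that form.

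\subsection{Conformal and nonlocal formulation}

Identify $\R^2$ with $\C$, writing $x+iy$ for physical points and $\zeta=w+iz$ for conformal ones. Fix a conformal depth $h>0$ and an exponent $0<\al<1$, and set
\[
O=\T\times(-h,h),\qquad O_+=\T\times(0,h),\qquad\Gamma=\T\times\{h\},\qquad\Gamma_0=\T\times\{0\}.
\]
For a real function $\psi$ on $\T$ with mean zero, define on $O$ the holomorphic functions
\begin{equation}\label{solver}
\cE\psi(\zeta)=\sum_{k\ne0}\frac{\hat\psi(k)\,e^{2\pi ik\zeta}}{i\sinh(2\pi hk)},\qquad R_\psi(\zeta)=\zeta+\cE\psi(\zeta).
\end{equation}
This is the Riemann map of~\cite{NS} in complex notation. It is real on $\Gamma_0$, and $\Im R_\psi=h+\psi$ on $\Gamma$. The admissible set and the distortion are
\begin{gather*}
\cU=\bigl\{\psi\in\Cz^{1,\al}(\T):\ R_\psi\text{ maps }\overline{O_+}\text{ injectively into }\T\times[0,\infty),\text{ and }R_\psi'\ne0\text{ on }\overline{O_+}\bigr\},\\
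\sD(\psi)=\sup_{w_0\ne w_1}\frac{\dist_\T(w_0,w_1)}{\dist_{\T\times\R}\bigl(R_\psi(w_0+ih),R_\psi(w_1+ih)\bigr)}.
\end{gather*}
Define linear operators $G$ and $S$ by the rule
\begin{equation}\label{GS}
\pd_2q|_\Gamma=Gf^3+S(f^1,f^2)\quad\text{when}\quad\Delta q=f^1\text{ in }O_+,\quad\pd_2q|_{\Gamma_0}=f^2,\quad q|_\Gamma=f^3.
\end{equation}
With $R=R_\psi$, the equation studied in~\cite{NS} is
\begin{multline}\label{nonlocal}
G\bigl(g\psi+\kappa\,\phi\circ R|_\Gamma\bigr)-c\,\pd_1\psi-\kappa\,(\ff\circ R)\cdot(\pd_1R)^\perp|_\Gamma\\
+\kappa\,S\Bigl(\tfrac12|\nabla R|^2(\nabla\cdot\ff)\circ R,\ (\ff\circ R)\cdot(\pd_1R)^\perp|_{\Gamma_0}\Bigr)=0.
\end{multline}

\subsection{Main results and discussion}

Throughout the paper, $\ff\in C^4(\T\times\R;\R^2)$, $\phi\in C^4(\T\times\R)$ and $g,c\ge0$ satisfy one of the ellipticity conditions
\begin{equation}\label{ellipticity}
[\,g>0\text{ and }\pd_2\phi\ge\ff_2\,]\quad\text{or}\quad[\,c>0\text{ and }\pd_1\phi\ge\ff_1\,]\qquad\text{on }\T\times\R.
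\end{equation}
No bound at infinity is imposed on the data.

\begin{thm}[A global curve of traveling waves]\label{main}
There are $\kappa_*\in(0,\infty]$ and a continuous curve $[0,\kappa_*)\ni\kappa\mapsto\psi_\kappa\in\cU\subset\Cz^{1,\al}(\T)$, with $\psi_0=0$, such that each $(\kappa,\psi_\kappa)$ solves~\eqref{nonlocal} and, for every $0<\ep<1$,
\begin{equation}\label{blowup}
\kappa+\|\psi_\kappa\|_{C^\ep(\T)}+\sD(\psi_\kappa)\to\infty\quad\text{as }\kappa\uparrow\kappa_*.
\end{equation}
\end{thm}

This contains the main theorem \cite[Theorem~1]{NS}. Indeed, the set $\mathcal C=\{(t,\psi_{t^2}):t^2<\kappa_*\}$ is connected, contains $(0,0)$, lies in $\R\times\cU$, and consists of solutions of~\eqref{nonlocal} with $\kappa=t^2$. By~\eqref{blowup} and the embedding $H^{1/2+\ep}(\T)\hookrightarrow C^\ep(\T)$, both
\[
|t|+\|\psi\|_{H^{1/2+\ep}}+\sD(\psi)\qquad\text{and}\qquad|t|+\|\psi\|_{C^\ep}+\sD(\psi)
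\]
are unbounded on $\mathcal C$ for every $0<\ep\le1/2$. In~\cite{NS} the second assertion requires $\ff=0$.

\begin{thm}[Solutions of the free boundary problem]\label{transfer}
For $0\le\kappa<\kappa_*$, the map $R=R_{\psi_\kappa}$ is a $C^{1,\al}$ diffeomorphism of $\overline{O_+}$ onto its image and is smooth in $O_+$. With $\Omega=R(O_+)$ and $\Sigma=R(\Gamma)$, system~\eqref{darcy} has a classical solution $v\in C^\al(\overline\Omega;\R^2)$, $p\in C^{1,\al}(\overline\Omega)$. Inside $\Omega$, $p$ is locally $C^{4,\gamma}$ and $v$ is locally $C^{3,\gamma}$ for every $\gamma<1$.
\end{thm}

This is the companion result \cite[Theorem~2]{NS}, except that interior $C^4$ regularity is stated there for $v$ as well as $p$. Schauder theory gives this when $\ff$ is locally $C^{4,\gamma}$, and we do not claim it otherwise.

The proof has three steps. First, solving one $\db$ equation in the physical plane, independently of the unknown domain, reduces~\eqref{nonlocal} to
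\[
W=\Phi_\kappa\circ R\quad\text{on }\Gamma.
\]
Here $W$ is holomorphic and $\Phi_\kappa$ is a known function. No derivative, nonlocal operator or bulk term remains, and~\eqref{ellipticity} says that $\db\Phi_\kappa$ stays in a half-plane away from zero. Second, we insert the Taylor expansion of $\Phi_\kappa$ into Cauchy's formula. The remainder is quadratic, so a $C^\be$ bound becomes a $C^{2\be}$ bound. This is the only a priori estimate needed. Third, the linearization at an admissible solution is a scalar problem with winding number zero, and it is invertible. Hence the curve never folds or branches.

Section~\ref{prelim} contains the reduction, Section~\ref{analysis} the other two steps, and Section~\ref{global} the continuation argument.

\subsection{Conventions of notation}

For noninteger $s>0$ we write $C^s=C^{\lfloor s\rfloor,s-\lfloor s\rfloor}$, and $\Cz^s(\T)$ is the space of real $C^s$ functions with mean zero. All Banach spaces are real. Functions on $\Gamma$ are identified with functions on $\T$, and functions on a cylinder with their lifts to $\C$. We put $(a_1,a_2)^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\pd_2,\pd_1)$, $\pd=\frac12(\pd_1-i\pd_2)$, $\db=\frac12(\pd_1+i\pd_2)$, and $\ff=\ff_1+i\ff_2$. A prime denotes the complex derivative.

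\section{Preliminaries}\label{prelim}

\subsection{Holomorphic functions on the doubled strip}

Besides basic complex analysis and the implicit function theorem, we use three classical facts. For the first two see \cite[Chapter~5]{D}, and for the third see \cite[Section~4.4]{H} together with interior Schauder regularity.
\begin{itemize}
\item[(F1)] (Privalov) For noninteger $s>0$, the Fourier multiplier $\sgn k$ is bounded on $C^s(\T;\C)$. Harmonic extension to a disc or an annulus is bounded from $C^s$ of the boundary to $C^s$ of the closure.
\item[(F2)] (Hardy--Littlewood) Let $0<s<1$. If $F$ is holomorphic for $|\Im\zeta|<h$ and $|F'(\zeta)|\le M(h-|\Im\zeta|)^{s-1}$, then $|F(\zeta_1)-F(\zeta_2)|\le C_{s,h}M|\zeta_1-\zeta_2|^s$ whenever $|\zeta_1-\zeta_2|\le1$.
\item[(F3)] On any open subset of $\C$, the equation $\db u=f$ has a solution for every continuous $f$. If $f$ is locally $C^s$, with $s>0$ noninteger, then $u$ is locally $C^{s+1}$.
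\end{itemize}
By (F1), any multiplier that differs from a linear combination of $1$ and $\sgn k$ by an exponentially decaying sequence is bounded on $C^s$.

Let $\cA^s$ be the algebra of functions in $C^s(\overline O;\C)$ that are holomorphic in $O$ and real on $\Gamma_0$. Its elements satisfy $F(\bar\zeta)=\overline{F(\zeta)}$. Let $\cB^s=\cA^s\oplus i\R$. The mean $\langle F\rangle$ of $F\in\cB^s$ over a horizontal circle does not depend on the circle, and it is real if $F\in\cA^s$. From~\eqref{solver},
\[
\cE\psi|_\Gamma=\cH\psi+i\psi,\qquad\text{where $\cH$ has the symbol }-i\coth(2\pi hk),\quad k\neq0.
\]
So $\cE:\Cz^s(\T)\to\cA^s$ is bounded, by (F1). Comparing Fourier coefficients gives
\begin{equation}\label{representation}
F=\langle F\rangle+\cE\bigl(\Im(F-\langle F\rangle)|_\Gamma\bigr)\qquad\text{for }F\in\cB^\al.
\end{equation}
Hence $\cE$ is an isomorphism onto the mean zero subspace of $\cA^s$, and $\|F\|_{C^s(\overline O)}\le C_s\|F|_\Gamma\|_{C^s}$ for $F\in\cB^\al$ whenever the right side is finite.

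\subsection{Reduction to a Riemann--Hilbert problem}

\begin{lem}[A complex potential for the force]\label{potential}
There is a function $\Theta:\T\times[0,\infty)\to\C$, of class $C^{4,\gamma}$ on compact sets for every $\gamma<1$, such that $2\db\Theta=\ff$ and $\Im\Theta=0$ on $\T\times\{0\}$.
\end{lem}

\begin{proof}
The map $x+iy\mapsto e^{2\pi i(x+iy)}$ identifies $\T\times\R$ with $\C\setminus\{0\}$ and sends $\{y>0\}$ into the unit disc. By (F3) there is a solution of $2\db\Theta_0=\ff$ on $\T\times\R$, locally $C^{4,\gamma}$ for all $\gamma<1$. Subtract from it a function holomorphic in the disc whose imaginary part equals $\Im\Theta_0$ on the unit circle. By (F1), that function is $C^{4,\gamma}$ up to the circle.
\end{proof}

On $\T\times[0,\infty)$ define $\Phi_\kappa=(g-ic)y+\kappa(\phi-\Theta)$. Then
\[
2\db\Phi_\kappa=\bigl[c+\kappa(\pd_1\phi-\ff_1)\bigr]+i\bigl[g+\kappa(\pd_2\phi-\ff_2)\bigr],
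\]
so~\eqref{ellipticity} gives, everywhere and for all $\kappa\ge0$,
\begin{equation}\label{halfplane}
\Im\db\Phi_\kappa\ge g/2>0\qquad\text{or, in the second case,}\qquad\Re\db\Phi_\kappa\ge c/2>0.
\end{equation}
From now on, a \emph{solution} is a triple $(\kappa,\psi,W)\in[0,\infty)\times\Cz^\al(\T)\times\cB^\al$ with $h+\psi>0$ and
\begin{equation}\label{RH}
W=\Phi_\kappa\circ R_\psi\quad\text{on }\Gamma.
\end{equation}
It is \emph{admissible} if $\psi\in\cU$. In that case $W|_\Gamma\in C^{1,\al}$, so $W\in\cB^{1+\al}$. The triple $(0,0,(g-ic)h)$ is an admissible solution.

\begin{prop}[Admissible solutions are traveling waves]\label{waves}
If $(\kappa,\psi,W)$ is an admissible solution, then $(\kappa,\psi)$ solves~\eqref{nonlocal} and the conclusions of Theorem~\ref{transfer} hold for $R=R_\psi$.
\end{prop}

\begin{proof}
The assertions about $R$ follow from the definition of $\cU$. Define real functions $P,Q\in C^{1,\al}(\overline\Omega)$ by $P+iQ=W\circ R^{-1}+\kappa\Theta$. They are locally $C^{4,\gamma}$ in $\Omega$, and $2\db(P+iQ)=\kappa\ff$ reads
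\begin{equation}\label{helmholtz}
\nabla P+\nabla^\perp Q=\kappa\ff.
\end{equation}
On the bed $Q$ is constant. On $\Sigma$, equation~\eqref{RH} says that $P=gy+\kappa\phi$ and $Q+cy=0$. Since $\nabla^\perp Q-ce_1=\nabla^\perp(Q+cy)$, the functions $p=P-gy$ and $v=\nabla^\perp Q$ solve~\eqref{darcy}.

Now let $q=P\circ R-gh$, so that $q=g\psi+\kappa\,\phi\circ R$ on $\Gamma$. Take the divergence of~\eqref{helmholtz}, and also its scalar product with $\pd_2R=(\pd_1R)^\perp$. This gives
\[
\Delta q=\tfrac\kappa2|\nabla R|^2(\nabla\cdot\ff)\circ R,\qquad\pd_2q=\kappa\,(\ff\circ R)\cdot(\pd_1R)^\perp-\pd_1(Q\circ R).
\]
Here $\pd_1(Q\circ R)$ equals $0$ on $\Gamma_0$ and $-c\,\pd_1\psi$ on $\Gamma$. Substituting into~\eqref{GS} yields~\eqref{nonlocal}.
\end{proof}

\section{Analysis of solutions to the Riemann--Hilbert problem}\label{analysis}

In this section $R=R_\psi$ and $\Phi=\Phi_\kappa$.

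\subsection{Doubling of the H\"older exponent}

\begin{prop}[Regularity and a priori bound]\label{regularity}
Let $0<\ep<1<s<2$ and $K<\infty$. There is a constant $C$ such that every solution with $\kappa+\|\psi\|_{C^\ep}\le K$ satisfies $\|\psi\|_{C^s(\T)}+\|W\|_{C^s(\overline O)}\le C$.
\end{prop}

\begin{proof}
We claim that, for $\be\in(0,1)\setminus\{1/2\}$, a bound on $\kappa+\|\psi\|_{C^\be}$ implies a bound on $\|\psi\|_{C^{2\be}}$. Choose $n$ with $2^{-n}s\le\ep$ and apply the claim with $\be=2^{-n}s,\dots,s/4,s/2$. This bounds $\psi$ in $C^s$, and then~\eqref{RH} and~\eqref{representation} bound $W$.

In proving the claim, constants depend only on $\be$, the data, and the assumed bound. Both $R-\zeta$ and $W$ are bounded in $C^\be(\overline O)$. Lift to the strip $|\Im\zeta|\le h$, fix $\zeta_0$ with $\Im\zeta_0=h$, and let $0<d\le h$. If $F$ is holomorphic in the strip, continuous on its closure, and $|F(\zeta)|\le C(1+|\zeta-\zeta_0|)$, then Cauchy's formula gives
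\begin{equation}\label{cauchy}
\int_\R\frac{F(\zeta_0+t)}{(t-id)^3}\,dt=O(1),\qquad\int_\R\frac{F(\zeta_0+t)}{(t+id)^3}\,dt=-\pi i\,F''(\zeta_0-id)+O(1).
\end{equation}
The terms $O(1)$ are the integrals over $\Im\zeta=-h$, a line at distance at least $h$ from the poles $\zeta_0\pm id$.

Put $R_0=R(\zeta_0)$, $A=\pd\Phi(R_0)$ and $B=\db\Phi(R_0)$. By~\eqref{RH}, at the point $\zeta_0+t$, $t\in\R$, we have
\begin{equation}\label{taylor}
\bigl[W-W(\zeta_0)-A(R-R_0)\bigr]-B\,\overline{(R-R_0)}=r(t),
\end{equation}
where $r$ is the Taylor remainder of $\Phi$. The values of $R$ lie in the convex set $0\le y\le C$, on which the first and second derivatives of $\Phi$ are bounded. Therefore $|r|\le C\min\{|R-R_0|^2,|R-R_0|\}$, and so
\[
|r(t)|\le C|t|^{2\be}\ \text{ for }|t|\le1,\qquad|r(t)|\le C|t|\ \text{ for }|t|\ge1.
\]
Integrate~\eqref{taylor} against $(t-id)^{-3}$. The first formula in~\eqref{cauchy} applies to the bracket, and the complex conjugate of the second applies to the other term. We obtain
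\[
\pi|B|\,|R''(\zeta_0-id)|\le C+\int_\R\frac{|r(t)|}{(t^2+d^2)^{3/2}}\,dt\le Cd^{2\be-2}.
\]
By~\eqref{halfplane}, $|B|$ is bounded below. By reflection symmetry, then, $|R''(\zeta)|\le C(h-|\Im\zeta|)^{2\be-2}$ in the whole strip. Also $|R'|\le C$ on the real axis, by Cauchy's estimate. If $2\be>1$, apply (F2) to $R'$. If $2\be<1$, integrate vertically to get $|R'(\zeta)|\le C(h-|\Im\zeta|)^{2\be-1}$, and apply (F2) to $R$. In both cases $\psi=\Im R|_\Gamma-h$ is bounded in $C^{2\be}$.
\end{proof}

\subsection{Invertibility of the linearization}

\begin{lem}[The scalar problem]\label{scalar}
Let $b\in C^\al(\T;\C\setminus\{0\})$ have winding number zero. Then $T_b(V,\sigma)=V|_\Gamma+b\sigma$ defines an isomorphism $\cB^\al\times\Cz^\al(\T)\to C^\al(\T;\C)$.
\end{lem}

\begin{proof}
Write $b=|b|e^{i\theta}$ with $\theta\in C^\al(\T;\R)$ of mean $\theta_0$. Set $\lambda=e^{i\theta_0}$ and $E=\exp\cE(\theta-\theta_0)$. Then $E$ is invertible in $\cA^\al$, and $b=\lambda\rho E$ on $\Gamma$ with $\rho=|b|/|E|>0$.

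\emph{The index is zero.} Let $\widetilde T_b$ be given by the same formula as $T_b$, but on $\cA^\al\times C^\al(\T;\R)$. Then
\begin{equation}\label{conjugation}
\widetilde T_b(V,\sigma)=E\,\widetilde T_\lambda(V/E,\rho\sigma).
\end{equation}
The operator $\widetilde T_\lambda$ respects the splitting into constants and functions of mean zero. On constants it is a linear map $\R^2\to\C$. On functions of mean zero it is an isomorphism. Indeed, after multiplication by $\bar\lambda$, the equation $\cE u|_\Gamma+\lambda\tau=f$ has imaginary part
\[
(\cos\theta_0-\sin\theta_0\,\cH)u=\Im(\bar\lambda f),
\]
and its real part determines $\tau$. The symbol $\cos\theta_0+i\sin\theta_0\coth(2\pi hk)$ has modulus at least $1$, and its reciprocal differs from $\cos\theta_0-i\sin\theta_0\sgn k$ by an exponentially decaying sequence. So (F1) gives a unique $u\in\Cz^\al(\T)$.

Thus $\widetilde T_\lambda$ is Fredholm of index zero, and its kernel consists of constants. By~\eqref{conjugation}, $\widetilde T_b$ has index zero. So does $T_b$, whose domain is obtained by adding one dimension and removing one.

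\emph{The kernel is trivial.} Suppose $V|_\Gamma+b\sigma=0$, and let $\mu$ be the constant value of $\Im V$ on $\Gamma_0$. Since $\sigma$ has mean zero, it vanishes somewhere. If $\mu=0$, then $V\in\cA^\al$ and~\eqref{conjugation} shows that $\rho\sigma$ is constant. Hence $\sigma=0$ and $V=0$.

If $\mu\ne0$, consider $U=V/(\lambda E)$ on $\overline{O_+}$. On $\Gamma$ it equals the real function $-\rho\sigma$, so it extends holomorphically by reflection to $\T\times(0,2h)$. On $\Gamma_0$ we have $\Im(\lambda U)=\mu/E\ne0$. Thus $U$ has no zeros and winding number zero on $\Gamma_0$, and by reflection also on $\T\times\{2h\}$. By the argument principle $U$ has no zeros at all. But $U$ vanishes where $\sigma$ does, a contradiction.
\end{proof}

On the open subset $\{h+\psi>0\}$ of $\R\times\Cz^\al(\T)\times\cB^\al$, define
\[
\mathbf N(\kappa,\psi,W)=(W-\Phi_\kappa\circ R_\psi)|_\Gamma\in C^\al(\T;\C).
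\]
This map is $C^1$. That follows from Taylor's formula with integral remainder, because $C^\al$ is an algebra, $\Phi_\kappa$ is affine in $\kappa$, and the second derivatives of $\Phi_\kappa$ are locally Lipschitz.

\begin{prop}[Nondegeneracy]\label{nondegenerate}
At every admissible solution, the derivative of $\mathbf N$ with respect to $(\psi,W)$ is an isomorphism.
\end{prop}

\begin{proof}
Put $A=\pd\Phi\circ R$ and $B=\db\Phi\circ R$ on $\Gamma$. In the direction $(\dot\psi,\dot W)$ the derivative is $\dot W-A\dot R-B\overline{\dot R}$, where $\dot R=\cE\dot\psi$ ranges over the mean zero elements of $\cA^\al$. Differentiating~\eqref{RH} along $\Gamma$ gives
\begin{equation}\label{tangential}
W'=AR'+B\overline{R'}\quad\text{on }\Gamma.
\end{equation}
Both $W'$ and $R'$ lie in $\cA^\al$, and $R'$ is invertible there because $\psi\in\cU$. Introduce
\[
\eta=\dot R/R'\in\cA^\al,\qquad\sigma=\Im\eta|_\Gamma\in\Cz^\al(\T),\qquad V=\dot W-W'\eta\in\cB^\al.
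\]
The map $(\dot\psi,\dot W)\mapsto(V,\sigma)$ is a bijection onto $\cB^\al\times\Cz^\al(\T)$. Indeed, $\sigma$ determines $\eta$ up to a real constant, and since $\langle R'\rangle=1$, exactly one choice of the constant gives $\langle R'\eta\rangle=0$. By~\eqref{tangential},
\[
\dot W-A\dot R-B\overline{\dot R}=V+B\overline{R'}(\eta-\bar\eta)=V+b\sigma\quad\text{on }\Gamma,\qquad b=2iB\overline{R'}.
\]
By~\eqref{halfplane}, $B$ has no zeros and winding number zero. The same holds for $R'|_\Gamma$, since $R'$ has no zeros in $\overline{O_+}$ and is real on $\Gamma_0$. Lemma~\ref{scalar} now applies.
\end{proof}

\section{Global continuation}\label{global}

\subsection{Conformal degeneracy}

\begin{lem}[The admissible set]\label{admissible}
The set $\cU$ is open in $\Cz^{1,\al}(\T)$, and its elements satisfy $h+\psi>0$. For each $M<\infty$, the set $\{\psi\in\cU:\sD(\psi)\le M\}$ is closed in $\Cz^{1,\al}(\T)$.
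\end{lem}

\begin{proof}
Any $R=R_\psi$ maps $\Gamma_0$ onto $\T\times\{0\}$. If $R$ is injective on $\overline{O_+}$, then $\Im R$ has no zero on the connected set $\T\times(0,h]$. It is positive there, because its mean over $\Gamma$ is $h$. So injectivity alone implies that $R$ maps $\overline{O_+}$ into $\T\times[0,\infty)$, that $h+\psi>0$, and, by reflection, that $R$ is injective on $\overline O$.

If $\psi\in\cU$, compactness gives $m>0$ with $\dist(R(\zeta_1),R(\zeta_2))\ge m\dist(\zeta_1,\zeta_2)$ on $\overline{O_+}$. Such a bound survives a perturbation with Lipschitz constant less than $m$. Hence $\cU$ is open.

Now let $\psi_n\to\psi$, with $\psi_n\in\cU$ and $\sD(\psi_n)\le M$, and write $R_n=R_{\psi_n}$. Then $R_n\to R$ in $C^1(\overline O)$, so $\sD(\psi)\le M$ and $R$ is injective on $\Gamma$. We have $|R_n'|\ge1/M$ on $\pd O$, and hence on $\overline O$ by the maximum principle for $1/R_n'$. Therefore $R'\ne0$ on $\overline O$. Suppose that $R(\zeta_1)=R(\zeta_2)$ for distinct points of $\overline{O_+}$. They are not both on $\Gamma$, so we may assume $\zeta_2\in O$. By Hurwitz's theorem, for large $n$ the map $R_n$ takes the value $R_n(\zeta_1)$ at points converging to $\zeta_2$. This contradicts the injectivity of $R_n$ on $\overline O$. Thus $\psi\in\cU$.
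\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{transfer}]
Fix $s\in(1+\al,2)$. By Proposition~\ref{regularity} and the compact embedding $C^s\hookrightarrow C^{1,\al}$, all solutions are of class $C^{1,\al}$, and the $C^\al$ and $C^{1,\al}$ topologies agree on the set of solutions. Since $\cU$ is open, Proposition~\ref{nondegenerate} and the implicit function theorem give the following. Near an admissible solution with parameter $\kappa_0$, all solutions are admissible, and they form a continuous graph over a neighborhood of $\kappa_0$ in $[0,\infty)$.

In particular, two continuous curves of admissible solutions, parametrized by $\kappa$ on an interval, coincide if they agree at one point. So $(0,0,(g-ic)h)$ lies on a maximal such curve $(\kappa,\psi_\kappa,W_\kappa)$, $0\le\kappa<\kappa_*$. Proposition~\ref{waves} gives~\eqref{nonlocal} and Theorem~\ref{transfer} along it.

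Suppose that~\eqref{blowup} fails for some $\ep$. Then $\kappa_*<\infty$, and $\|\psi_{\kappa_n}\|_{C^\ep}+\sD(\psi_{\kappa_n})$ is bounded along some sequence $\kappa_n\uparrow\kappa_*$. By Proposition~\ref{regularity}, a subsequence of $(\psi_{\kappa_n},W_{\kappa_n})$ converges in $C^{1,\al}$. By Lemma~\ref{admissible}, the limit is an admissible solution with parameter $\kappa_*$. The local graph through this limit contains the late terms of the subsequence. It therefore agrees with our curve just below $\kappa_*$ and extends it beyond $\kappa_*$, contradicting maximality.
\end{proof}

\subsection{A further refinement of the blow-up quantity}\label{refinement}

The proofs of the main results are complete. As a supplement, we show that the H\"older norm in~\eqref{blowup} can be replaced by the height of the crest.

\begin{prop}[Blow-up of the height]
The curve of Theorem~\ref{main} satisfies $\kappa+\max\psi_\kappa+\sD(\psi_\kappa)\to\infty$ as $\kappa\uparrow\kappa_*$.
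\end{prop}

\begin{proof}
By~\eqref{blowup}, it suffices to show that the admissible solutions with $\kappa+\max\psi\le K$ are bounded in $C^\ep$ for some $\ep=\ep(K)>0$. For these, $R$ maps $O_+$ injectively into $\T\times[0,h+K]$, so $\int_{O_+}|R'|^2\le h+K$. By~\eqref{tangential} and the maximum principle, $|W'/R'|\le C$ on $\overline O$. Thus $F=W-\Phi_\kappa\circ R$ vanishes on $\Gamma$ and satisfies $|\nabla F|\le C|R'|$ in $O_+$.

For $\zeta_0\in\Gamma$ and $r\le\min\{h,1/2\}$, let $D_r\subset O_+$ be the half-disc of radius $r$ centered at $\zeta_0$. Put $a(r)=\int_{D_r}|R'|^2$, and let $\ell(r)$ be the integral of $|R'|$ over the circular part of $\pd D_r$. On that arc $|F|\le C\ell(r)$. Since $\db(FR')=-(\db\Phi_\kappa\circ R)|R'|^2$, condition~\eqref{halfplane}, Stokes' theorem and the Cauchy--Schwarz inequality give
\[
a(r)\le C\Bigl|\oint_{\pd D_r}FR'\,d\zeta\Bigr|\le C\ell(r)^2\le Cr\,\frac{da}{dr}.
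\]
Hence $a(r)\le Cr^{2\ep}$ for some $\ep\in(0,1)$. The mean value inequality, together with the total area bound when $d$ is not small, yields $|R'(\zeta_0-id)|\le Cd^{\ep-1}$ for $0<d\le h$. Now (F2) and $-h<\psi\le K$ bound $\psi$ in $C^\ep$.
\end{proof}

\end{document}
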